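\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\po}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\sto}{\xrightarrow{\,2\,}}
\newcommand{\wl}[1]{[\![\,#1\,]\!]}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

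\begin{document}

\title[Strong Correctors with Mushy Regions]
{Strong Correctors for Degenerate Porous Medium Type Equations with Mushy Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homogenization of $u_t=\D f(x,\frac x\ve,u)$ with $f$ continuous and nondecreasing in $u$. We first show that the homogenization and corrector theorems of Frid and Silva hold in every open set, for every algebra with mean value, ergodic or not, and for initial data that need not be well prepared. We then treat the case those theorems exclude, in which the homogenized pressure has flat parts and the limit problem has mushy regions. There the oscillations of $u_\ve$ depend on the history of the solution. For ergodic algebras we obtain an explicit strong corrector, provided no latent heat is created in the limit. For periodic pressures $h(x,y)F(u)+S(x,y)$ this proviso always holds when $h,S\in C^4$, whereas no corrector need exist when $S\in C^r$ for all $r<4$. It is also unnecessary after averaging over the translates of the medium. Ergodicity cannot be dropped in mushy regions.
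\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

This paper deals with the limit as $\ve\to0$ of the bounded solutions of
\begin{equation}\label{e1.1}
\begin{cases}
\po_tu_\ve=\D v_\ve,\quad v_\ve=f(x,\frac x\ve,u_\ve),&(x,t)\in\Om\times(0,\infty),\\
u_\ve(x,0)=u_0(x,\frac x\ve),&x\in\Om,\\
v_\ve=0,&(x,t)\in\po\Om\times(0,\infty),
\end{cases}
\end{equation}
where $\Om\subset\R^n$ is any open set. The pressure function $f(x,y,\cdot)$ is nondecreasing. Uniformly in $(x,y)$, it is continuous and tends to $\pm\infty$ at $\pm\infty$. The functions $u_0$ and $f(\cdot,\cdot,u)$ belong to the Bochner space $L^\infty(\Om;\cA)$, where $\cA$ is an algebra with mean value (w.m.v.) on $\R^n$.

The set $\{u:f(x,y,u)=v\}$ is an interval $[g^-(x,y,v),g^+(x,y,v)]$. As in the Stefan problem, we call its length $L=g^+-g^-$ the \emph{latent heat}. Let $\bar g^\pm,\bar L,\bar u_0$ be the means of $g^\pm,L,u_0$ in the fast variable, taken on the compact space associated with $\cA$. Define $\bar f$ by
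\begin{equation}\label{e1.2}
\bar f(x,u)=v\iff \bar g^-(x,v)\le u\le\bar g^+(x,v).
\end{equation}
The homogenized problem is
\begin{equation}\label{e1.3}
\po_t\bar u=\D\bar v,\qquad \bar v=\bar f(x,\bar u),\qquad \bar u(\cdot,0)=\bar u_0,\qquad \bar v|_{\po\Om}=0 .
\end{equation}

Frid and Silva \cite{FS}, continuing \cite{AFS}, considered pressures that are locally Lipschitz in $u$ and either strictly increasing (type~1) or of the form $h(x,y)F(u)+S(x,y)$ (type~2). For type~2 they required certain level sets of the coefficients to be null. In both cases the hypothesis amounts to
\begin{equation}\label{e1.4}
\bar L\equiv0 .
\end{equation}
They proved that $u_\ve\wto\bar u$ and that
\begin{equation}\label{e1.5}
u_\ve(x,t)-g^\pm\bigl(x,\tfrac x\ve,\bar v(x,t)\bigr)\to0\quad\text{in }L^1_\loc ,
\end{equation}
in two situations: for ergodic algebras and well-prepared data \cite[Theorem~6.1]{FS}, and for regular algebras, bounded domains and general data \cite[Theorem~7.1]{FS}. Patrizi \cite{Pat} obtained the analogue of \eqref{e1.5} for stationary ergodic media, with strictly increasing $f$ and well-prepared data.

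Weak convergence of $u_\ve$ without \eqref{e1.4} is known in bounded domains, even for more general fluxes. This is due to Damlamian \cite{Da} and Visintin \cite{Vi} in the periodic case, and to Frid, Silva and Versieux \cite{FSV} for ergodic algebras. To our knowledge, however, no corrector for $u_\ve$ is available on the \emph{mushy set}
\begin{equation}\label{e1.6}
M(t)=\{x\in\Om:\ \bar g^-(x,\bar v(x,t))<\bar u(x,t)<\bar g^+(x,\bar v(x,t))\}.
\end{equation}
Such sets occur in the classical Stefan problem, which violates \eqref{e1.4}.

We have two main results. The first (Theorem~\ref{T:4.1}) holds with no further assumption. For every $t>0$ we have $u_\ve(t)\wto\bar u(t)$ and $v_\ve(t)\to\bar v(t)$ strongly, and there is a strong corrector outside $M(t)$. In particular, \eqref{e1.4} alone implies \eqref{e1.5}. Thus both theorems of \cite{FS} hold without ergodicity or regularity of the algebra, without any condition on the domain, and without preparation of the data.

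The second and principal result (Theorem~\ref{T:6.1}) gives the corrector on $M(t)$ when $\cA$ is ergodic. Let $P_xH$ be the limit as $\tau\to\infty$ of the solution of the cell problem $\po_\tau U=\D_yf(x,y,U)$, $U(0)=H$. On $M(t)$ the function $\bar v(t)$ turns out to have a pointwise Laplacian $q$. We prove that $u_\ve(t)$ converges there, in the strong two-scale sense, to
\begin{equation}\label{e1.7}
U=P_x\bigl(U_*+\bar u-\la U_*\ra\bigr),\qquad
U_*=\begin{cases}
P_xu_0(x,\cdot)&\text{if }\bar g^-<\bar u-tq<\bar g^+,\\
g^-&\text{if }\bar u-tq\le\bar g^-,\\
g^+&\text{if }\bar u-tq\ge\bar g^+.
\end{cases}
\end{equation}
Here $\la\cdot\ra$ is the mean, and $g^\pm,\bar g^\pm$ are evaluated at $\bar v(x,t)$. The first case describes the points that have been mushy since time $0$. The other two describe the points that became mushy by heating and by cooling.

In place of \eqref{e1.4}, this theorem assumes a much weaker condition {\bf(L)}, which says that the latent heat of the limit is the limit of the latent heats. We show the following.
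\begin{itemize}
\item Condition {\bf(L)} holds for every periodic $f(y,u)$, and for every periodic pressure of type~2 with $h,S\in C^4$, whatever the level sets (Corollary~\ref{C:6.1}).
\item The exponent $4$ is optimal. There is a periodic pressure $F(u)+S(x,y)$, with $S\in C^r$ for all $r<4$, for which $u_\ve$ has no strong two-scale limit (Proposition~\ref{P:7.1}).
\item In the mean over the translates of the medium, which is the setting of stochastic homogenization, \eqref{e1.7} holds without {\bf(L)} (Corollary~\ref{C:6.2}).
\item Without ergodicity there may be no corrector in the algebra, even if $f$ depends on $u$ only (Proposition~\ref{P:7.2}).
\end{itemize}
So neither hypothesis of Theorem~\ref{T:6.1} can be omitted. We do not claim that {\bf(L)} is necessary for each individual $f$.

As an illustration, take
\begin{equation}\label{e1.8}
F(u)=u-\max\{-1,\min\{u,1\}\},
\end{equation}
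$\Om=(-1,1)$, $f=F(u)+\frac12(x^2-1)$ and $u_0=\frac12\cos2\pi y$. For $t<1$ we have $\bar u=t$, and all of $\Om$ is mushy. Until $t=\frac12$ the profile is $U=u_0+t$. Afterwards the crests are cut at height $1$ and the excess spreads sideways. Namely, $U=1$ for $|y|<\rho$ and $U=u_0+t$ for $\rho<|y|\le\frac12$, where $\sin2\pi\rho=4\pi\rho(1-t)$. Unlike \eqref{e1.5}, this profile is not determined by $\bar u$.

We now comment on the proofs. Theorem~\ref{T:4.1} rests on compensated compactness and monotonicity. It needs no cell problem, which is why ergodicity plays no role. Theorem~\ref{T:6.1} has three ingredients. The first is a description of the past of a mushy point (Theorem~\ref{T:3.3}). It is a version, for rough $f$, of facts known for the Stefan problem; see \cite{BMP,GZ,An} and the recent \cite{PV}. The second is an analysis of the initial layer, at times of order $\ve^2$. The third is a one-sided inequality (Lemma~\ref{L:3.5}) comparing the slow evolution under the source $q$ with a fast evolution in which all the heat is supplied at once. We localize this inequality to measurable sets by a theorem of Ambrosio, Ponce and Rodiac \cite{APR}.

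The plan is as follows. Section~\ref{S:2} fixes the two-scale framework. Section~\ref{S:3} studies the equation with a fixed pressure function. Section~\ref{S:4} proves the first main result. Section~\ref{S:5} treats the cell problem and the initial layer, and Section~\ref{S:6} the corrector on the mushy set. Section~\ref{S:7} contains the counterexamples.

\section{Algebras with Mean Value and Strong Two-scale Convergence}\label{S:2}

An algebra w.m.v.\ is a closed, translation invariant algebra $\cA$ of bounded uniformly continuous functions on $\R^n$ that contains the constants, and such that $\varphi(x/\ve)$ converges weak star to a constant for each $\varphi\in\cA$. It is \emph{ergodic} if the translation invariant elements of its completion in the quadratic mean are constant; see \cite{JKO}.

By \cite[Theorem~4.1]{AFS}, $\cA\cong C(\KK)$ for a compact space $\KK$. The translations induce a continuous action $T$ of $\R^n$ on $\KK$, and the mean value is given by an invariant probability measure $\mm$. This measure is ergodic exactly when $\cA$ is. If $z_0\in\KK$ is evaluation at the origin, then $\varphi(y)=\varphi(T(y)z_0)$. Bochner measurable maps have essentially separable range, and subalgebras of ergodic algebras are ergodic. We may therefore take $\cA$ separable.

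From now on we only use the following. The space $\KK$ is compact and metric, $T$ is a continuous action, and $\mm$ is an invariant probability measure. Moreover, with $z_\ve(x)=T(x/\ve)z_0$ and $\la W\ra=\int_\KK W\,d\mm$,
\begin{equation}\label{e2.1}
\varphi(z_\ve(\cdot))\wto\la\varphi\ra\qquad\text{for all }\varphi\in C(\KK).
\end{equation}
The parameter $\ve$ may be restricted to a sequence, and $\wto$ denotes weak star convergence in $L^\infty$. For a bounded sequence $w_\ve$, we write $\wl{w_\ve}$ for its weak star limit along a free ultrafilter. To prove convergence, it is enough to identify this limit for every sequence $\ve\to0$ and every ultrafilter.

\begin{definition}\label{D:2.1}
A bounded family $W_\ve\in L^\infty(\Om)$ \emph{converges strongly two-scale} to $W\in L^\infty(\Om\times\KK)$, written $W_\ve\sto W$, if for all $D\Subset\Om$ and $\eta>0$ there is $\Phi\in C_c(\Om\times\KK)$ with
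\[
\int_D\la|W-\Phi|\ra\,dx<\eta,\qquad \limsup_{\ve\to0}\int_D|W_\ve(x)-\Phi(x,z_\ve(x))|\,dx<\eta .
\]
We then call $W_\ve$ a \emph{realization} of $W$. The symbol $W^\ve$ denotes any realization of $W$.
\end{definition}

The following facts are obtained from \eqref{e2.1} by approximation with continuous functions.
\begin{itemize}
\item Every $W$ has a realization, namely $\Phi_{j(\ve)}(x,z_\ve(x))$ with $\Phi_j\to W$ and $j(\ve)\to\infty$ slowly. Two realizations differ by $o(1)$ in $L^1_\loc$.
\item We have $W^\ve\wto\la W\ra$, and $\Psi(W_1^\ve,W_2^\ve)\sto\Psi(W_1,W_2)$ for continuous $\Psi$.
\item If $W\in L^\infty(\Om;\cA)$, then $W(x,x/\ve)\sto W$. The same holds if $\KK=\T^n$ and $W=W(y)\in L^\infty(\T^n)$.
\end{itemize}

\begin{definition}\label{D:2.2}
A Borel function $f(\xi,u)$, with $\xi\in\Om$ or $\xi\in\Om\times\KK$, is \emph{admissible} if it is nondecreasing in $u$ and satisfies:
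\begin{enumerate}
\item[{\bf(f1)}] the functions $f(\xi,\cdot)$ are uniformly bounded and equicontinuous on bounded intervals;
\item[{\bf(f2)}] $f(\xi,u)\to\pm\infty$ as $u\to\pm\infty$, uniformly in $\xi$.
\end{enumerate}
A family is \emph{uniformly admissible} if these conditions hold uniformly over the family.
\end{definition}

We attach $g^\pm$ and $L$ to $f$ as in the Introduction, and $g_\ve^\pm$, $L_\ve$ to $f_\ve$. Our standing hypothesis is the following.
\begin{enumerate}
\item[{\bf(H)}] The function $f$ is admissible on $\Om\times\KK$, and the $f_\ve$ are uniformly admissible on $\Om$. Moreover, $f_\ve(\cdot,u)\sto f(\cdot,\cdot,u)$ for all $u$, and $u_{0\ve}\sto u_0$.
\end{enumerate}
It covers \eqref{e1.1}, with $f_\ve(x,u)=f(x,x/\ve,u)$ and $u_{0\ve}=u_0(x,x/\ve)$. It also covers periodic $f(y,u)$ that are only measurable in $y$. By {\bf(f1)} and a partition of unity in $u$, it implies $f_\ve(x,W^\ve)\sto f(x,z,W)$ for every $W$.

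\begin{lemma}\label{L:2.1}
Let $\bar g^\pm=\la g^\pm\ra$. Then \eqref{e1.2} defines an admissible function $\bar f$ on $\Om$.
\end{lemma}

\begin{proof}
We have $g^+(v)<g^-(v')$ for $v<v'$, and $g^\pm(v)$ are the one-sided limits at $v$ of either function. Conditions {\bf(f1)} and {\bf(f2)} are equivalent to three properties, all uniform in $\xi$: $g^\pm$ are bounded for bounded $v$; they tend to $\pm\infty$ with $v$; and $g^-(v+\eta)-g^+(v)$ is bounded away from $0$ for each $\eta>0$ and bounded $v$. All these properties are preserved by averaging.
\end{proof}

\begin{lemma}\label{L:2.2}
Assume {\bf(H)}. Let $w_\ve$ be bounded, with $f_\ve(x,w_\ve)\to\psi$ in $L^1_\loc(\Om)$. Put $A=g^-(x,z,\psi(x))$ and $B=g^+(x,z,\psi(x))$. Then $(A^\ve-w_\ve)_+$ and $(w_\ve-B^\ve)_+$ tend to $0$ in $L^1_\loc(\Om)$.
\end{lemma}

\begin{proof}
For $\delta>0$, the functions $\Gamma_\ve=f_\ve(x,B^\ve+\delta)-\psi$ converge strongly two-scale to $f(x,z,B+\delta)-\psi$, which is positive. Hence
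\[
\lim_{\eta\to0}\limsup_{\ve\to0}|\{x\in D:\Gamma_\ve\le\eta\}|=0\qquad\text{for }D\Subset\Om.
\]
On $\{w_\ve>B^\ve+\delta\}$ we have $\Gamma_\ve\le f_\ve(x,w_\ve)-\psi$, and the right side tends to $0$ in measure. So the measure of this set in $D$ tends to $0$. The other assertion is symmetric.
\end{proof}

\section{Some Results for a Fixed Pressure Function}\label{S:3}

In this section $f$ is admissible on $\Om$, and we consider
\begin{equation}\label{e3.1}
\po_tu=\D v,\qquad v=f(x,u),\qquad u(\cdot,0)=u_0\in L^\infty(\Om),\qquad v|_{\po\Om}=0 .
\end{equation}
The results up to Lemma~\ref{L:3.4} are of a classical type. We include their proofs because we assume no regularity of $\Om$ or of $f$.

\begin{definition}\label{D:3.1}
A \emph{solution} of \eqref{e3.1} is a bounded function $u$, weak star continuous from $[0,\infty)$ to $L^\infty(\Om)$, such that $u(0)=u_0$, $\po_tu=\D v$ in distributions, and $\zeta v\in L^2(0,t;H^1_0(\Om))$ for all $t>0$ and $\zeta\in C_c^\infty(\R^n)$.
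\end{definition}

The entropy solutions of \cite{FS} are solutions in this sense. Inequalities involving Laplacians are understood in $\mathcal D'(\Om)$.

\begin{lemma}\label{L:3.1}
Let $Y\in L^1_\loc$, $h\in L^\infty$ and $\D Y\ge h$. Then $h\le0$ a.e.\ on $\{Y=0\}$. If $Y\in H^1_\loc$, then also $\D Y_+\ge h\one_{\{Y>0\}}$.
\end{lemma}

\begin{proof}
By \cite[Theorem~1.1]{APR}, if $Y\in L^1_\loc$ and $\D Y$ is a locally finite measure, then the absolutely continuous part of $\D Y$ vanishes a.e.\ on each level set of $Y$. (For $n=1$, add a dummy variable.) This gives the first assertion. For the second, test with $\zeta\min\{Y_+/\delta,1\}$ and let $\delta\to0$.
\end{proof}

The next lemma is Kato's inequality. We use the duality method (cf.\ \cite{ACP}).

\begin{lemma}\label{L:3.2}
Let $p,r,h\in L^\infty(\Om\times(s,t))$, with $p$ weak star continuous on $[s,t]$ and $r\in L^2(s,t;H^1_\loc(\Om))$. Suppose that $\po_\tau p=\D r+h$ and $r=\alpha p$, where $0\le\alpha<\infty$ is measurable. Then
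\[
p(t)_+\le p(s)_++\D\int_s^tr_+\,d\tau+\int_s^th_+\,d\tau .
\]
The same holds with absolute values in place of positive parts.
\end{lemma}

\begin{proof}
1. It suffices to test with $0\le\zeta_0\in C_c^\infty(B)$, where $B\Subset\Om$ is a ball. Let $\xi>0$ be the first Dirichlet eigenfunction of $B$, and put $\zeta=\zeta_0+\eta\xi$ with $\eta>0$. Choose $\mu>0$ so large that $\gamma:=\mu\zeta-\D\zeta\ge0$ in $B$.

Let $\alpha^j$ be the projection of $\alpha$ onto $[1/j,j]$. Then $(\alpha^jp-r)^2/\alpha^j\le(p^2+r^2)/j$, and $\iint\alpha^j=o(j)$ by dominated convergence. Here $\iint$ is taken over $B\times(s,t)$. Mollifying, we find smooth $\alpha_j$ with values in $[1/j,j]$ such that
\begin{equation}\label{e3.2}
\iint(\alpha_jp-r)^2/\alpha_j\le C/j,\qquad\iint\alpha_j=o(j).
\end{equation}

2. Take $\chi\in C_c^\infty(B\times(s,t))$ and $\chi_1\in C_c^\infty(B)$ with values in $[0,1]$. Solve the backward problem
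\[
\po_\tau\psi=\alpha_j\Lambda,\quad\Lambda:=\mu\psi-\D\psi-\chi\gamma,\qquad\psi|_{\po B}=0,\qquad\psi(t)=\chi_1\zeta .
\]
The maximum principle gives $0\le\psi\le\zeta$, and so $|\po_\nu\psi|\le\eta|\po_\nu\xi|$ on $\po B$. Multiplying the equation by $\mu\psi-\D\psi$ gives
\[
\iint\alpha_j\Lambda^2\le C\Bigl(1+\iint\alpha_j\Bigr),
\]
with $C$ independent of $j$. By \eqref{e3.2} and the Cauchy--Schwarz inequality, $\iint(\alpha_jp-r)\Lambda\to0$.

3. We have
\[
p\,\po_\tau\psi+r\D\psi=(\alpha_jp-r)\Lambda+r(\mu\psi-\chi\gamma)\le(\alpha_jp-r)\Lambda+r_+\D\zeta+(r_+-\chi r)\gamma .
\]
Test the equation for $p$ with $\psi$ and let $j\to\infty$. We get
\[
\int_Bp(t)\chi_1\zeta\le\int_Bp(s)_+\zeta+\iint\bigl(r_+\D\zeta+h_+\zeta+(r_+-\chi r)\gamma\bigr)+C\eta ,
\]
where $C\eta$ bounds the boundary term and $C$ depends only on $B$, $t-s$ and $\|r\|_\infty$. Let $\chi\to\one_{\{r>0\}}$ and $\chi_1\to\one_{\{p(t)>0\}}$, and then $\eta\to0$. For absolute values, add the inequality for $-p$.
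\end{proof}

The lemma applies to the difference of two solutions. It also applies to the following time-independent comparison functions. Let
\[
\cR=\{\phi\in L^\infty(\Om):\D\phi\in L^\infty(\Om)\}\subset C^1(\Om)\cap W^{2,2}_\loc(\Om).
\]
We call the elements of $\cR$ \emph{levels}. Given a level $\phi$, we always write
\[
q=\D\phi,\qquad a=g^-(\cdot,\phi),\qquad b=g^+(\cdot,\phi).
\]
If $u$ is a solution and $a\le\kappa\le b$, then $f(x,\kappa)=\phi$, and therefore
\begin{equation}\label{e3.3}
(u(t)-\kappa)_+\le(u(s)-\kappa)_++\D\int_s^t(v-\phi)_++(t-s)q_+ .
\end{equation}
The same holds with absolute values.

For uniformly admissible $f_k$, we say that $f_k$ \emph{converges weakly} to an admissible $f$ if, for each rational $c$, all weak star limit points of $g_k^\pm(\cdot,c)$ lie between $g^-(\cdot,c)$ and $g^+(\cdot,c)$. By Lemma~\ref{L:2.2} with $\KK$ a point, this holds if $f_k(\cdot,u)\to f(\cdot,u)$ in $L^1_\loc$ for all rational $u$.

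\begin{lemma}\label{L:3.3}
Let $f_k$ converge weakly to $f$, and let $B$ be a ball. Suppose that $u_k$ is bounded in $L^\infty$ and converges to $u$ in $L^2(0,t;H^{-1}(B))$, and that $v_k=f_k(x,u_k)$ is bounded in $L^2(0,t;H^1(B))$. Then $v_k\to f(x,u)$ in $L^1(B\times(0,t))$.
\end{lemma}

\begin{proof}
Pass to a subsequence such that $v_k$ generates a Young measure $\nu_{x,t}$ and $g_k^+(\cdot,c)\wto\gamma_c$ for all rational $c$. The latter convergence is strong in $H^{-1}(B)$. So we may pass to the limit in $(u_k-g_k^+(x,c))(v_k-c)_+\ge0$, and obtain
\[
(u-\gamma_c)\int(\lambda-c)_+\,d\nu_{x,t}(\lambda)\ge0\quad\text{a.e.}
\]
If $\nu_{x,t}$ charges $(c,\infty)$, then $u\ge\gamma_c\ge g^-(x,c)$, so $f(x,u)\ge c$. In the same way, $f(x,u)\le c$ if $\nu_{x,t}$ charges $(-\infty,c)$. Hence $\nu_{x,t}=\delta_{f(x,u)}$.
\end{proof}

\begin{theorem}\label{T:3.1}
Problem \eqref{e3.1} has a unique solution, and $u\in C((0,\infty);L^1_\loc(\Om))$. If $c_1\le0\le c_2$ and $c_1\le f(x,u_0)\le c_2$, then $c_1\le v\le c_2$. The norms of $\zeta v$ in $L^2(0,t;H^1_0(\Om))$ are bounded uniformly over bounded data and uniformly admissible $f$.
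\end{theorem}

\begin{proof}
1. \emph{Uniqueness.} For two solutions put $Z=\int_0^t|v_1-v_2|$, extended by $0$ outside $\Om$. Lemma~\ref{L:3.2} gives $\D Z\ge|u_1(t)-u_2(t)|$ in $\Om$. For $0\le\zeta\in C_c^\infty(\R^n)$ we may test with $\zeta\min\{Z/\delta,1\}\in H_0^1(\Om)$. This shows that $Z$ is subharmonic in $\R^n$.

Since $Z$ is bounded, testing with cut-off functions gives
\[
\int_{\Om\cap B_R}|u_1(t)-u_2(t)|\le CtR^{n-2}.
\]
By {\bf(f1)}, the average of $Z$ over $B_R$ tends to $0$ as $R\to\infty$. The mean value inequality yields $Z=0$, and so $u_1=u_2$.

2. \emph{The implicit scheme.} Let $\lambda>0$ and $c_1\le f(x,H)\le c_2$. We solve
\[
w-\lambda\D\omega=H,\qquad\omega=f(x,w)\in[c_1,c_2],\qquad\zeta\omega\in H_0^1(\Om)\ \text{ for }\zeta\in C_c^\infty(\R^n).
\]
If $\Om$ is bounded, minimize $\int\frac\lambda2|\nabla\omega|^2+G(x,\omega)-H\omega$ over $H_0^1(\Om)$. Here $G(x,\cdot)$ is the primitive of $g^+(x,\cdot)$ truncated at a height exceeding $\sup|g^\pm(\cdot,c_i)|$. The minimizer satisfies $w-\lambda\D\omega=H$ with $w\in\po G(x,\omega)$. Testing with $(\omega-c_2)_+$ and $(c_1-\omega)_+$ gives $c_1\le\omega\le c_2$, and hence $\omega=f(x,w)$.

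If $\Om$ is unbounded, solve in $\Om\cap B_R$. Testing with $\zeta^2\omega$ gives local $H^1$ bounds. Along a subsequence $R\to\infty$, $\omega$ converges a.e.\ and $w$ converges weak star. The inclusion $w\in[g^-(x,\omega),g^+(x,\omega)]$ passes to the limit.

We can therefore define
\begin{equation}\label{e3.4}
u^0=u_0,\qquad u^j-\lambda\D v^j=u^{j-1},\qquad v^j=f(x,u^j).
\end{equation}
Note that $v^j\in\cR$ for $j\ge1$.

3. \emph{Existence.} Put $u_\lambda(t)=u^{\lceil t/\lambda\rceil}$ and $v_\lambda=f(x,u_\lambda)$. Test \eqref{e3.4} with $\zeta^2v^j$, and use $(u^j-u^{j-1})v^j\ge\int_{u^{j-1}}^{u^j}f(x,\sigma)\,d\sigma$. This bounds $\zeta v_\lambda$ in $L^2(0,t;H^1_0(\Om))$. For balls $B\Subset\Om$ and bounded times it follows that
\[
\|u_\lambda(t)-u_\lambda(s)\|_{H^{-1}(B)}\le C(|t-s|+\lambda)^{1/2}.
\]
By the Arzel\`a--Ascoli theorem and Lemma~\ref{L:3.3}, $u_\lambda$ converges weak star to a solution, and $v_\lambda\to v$ in $L^1_\loc(\Om\times[0,\infty))$. The stated bounds are inherited by the limit.

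4. \emph{Continuity.} Let $0<t_0\le t\le t_1$. Apply Lemma~\ref{L:3.2} to $u(\cdot+h)-u$ on $(s,t)$, and average over $s\in(0,t_0)$. For $0\le\zeta\in C_c^\infty(\Om)$ we get
\[
\int\zeta|u(t+h)-u(t)|\le\frac1{t_0}\int_0^{t_0}\!\!\int\zeta|u(\cdot+h)-u|+\int_0^{t_1}\!\!\int|\D\zeta||v(\cdot+h)-v| .
\]
The right side tends to $0$ with $h$.
\end{proof}

\begin{theorem}[Stability]\label{T:3.2}
Let $u_k$ solve \eqref{e3.1} in $\Om_k$, with pressure $f_k$ and data $u_{0k}$. Assume that $\Om_k=\Om$, or that $\Om=\R^n$ and each ball lies in $\Om_k$ for large $k$. Suppose that $f_k$ converges weakly to $f$ and $u_{0k}\wto u_0$, and let $u$ solve \eqref{e3.1}. Then $v_k\to v$ in $L^1_\loc(\Om\times[0,\infty))$. Moreover, if $t_k\to t>0$, then $u_k(t_k)\wto u(t)$ and $v_k(t_k)\to v(t)$ in $L^1_\loc(\Om)$.
\end{theorem}

\begin{proof}
As in step~3 above, $u_k$ is precompact in $C([0,t_1];H^{-1}(B))$. Lemma~\ref{L:3.3} and uniqueness give all the assertions except the last.

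Pass to a subsequence with $v_k(s)\to v(s)$ in $L^1_\loc$ for a.e.\ $s$. For such $s<t$, use \eqref{e3.3} with a constant level $c$ and $\kappa=g_k^+(\cdot,c)$. For $0\le\zeta\in C_c^\infty(\Om)$ this gives
\[
\limsup_k\int\zeta\,(u_k(t_k)-g_k^+(x,c))_+\le C\int_{\{v(s)\ge c\}}\zeta+C_\zeta(t-s).
\]
Let $s\uparrow t$, and use the continuity of $v$ in time. We obtain
\[
\wl{(u_k(t_k)-g_k^+(x,c))_+}\le C\one_{\{v(t)\ge c\}}.
\]
By {\bf(f1)}, $(v_k(t_k)-c)_+\to0$ locally in measure on $\{v(t)<c\}$. Using this and the symmetric statement for all rational $c$, we conclude.
\end{proof}

Away from $t=0$ the implicit scheme converges strongly. The proof is the doubling of the time variable of nonlinear semigroup theory (cf.\ \cite{CL,Be}).

\begin{lemma}\label{L:3.4}
Let $u$ be a solution and $0<s<t$. Run \eqref{e3.4} from $u^0=u(s)$ with $\lambda=(t-s)/N$. Then $u^N\to u(t)$ in $L^1_\loc(\Om)$ as $N\to\infty$.
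\end{lemma}

\begin{proof}
After a shift in time, we may assume that $s=0$ and $u\in C([0,\infty);L^1_\loc)$. For $0\le\zeta\in C_c^\infty(\Om)$ put
\[
\psi_j(\sigma)=\int\zeta|u(\sigma)-u^j|,\qquad e_j(\sigma)=\int|\D\zeta||v(\sigma)-v^j| .
\]
Apply Lemma~\ref{L:3.2} to $p=e^{\sigma/\lambda}(u-u^j)$ and $r=e^{\sigma/\lambda}(v-v^j)$. The source term is $e^{\sigma/\lambda}(u-u^{j-1})/\lambda$. We find that $\lambda\psi_j'+\psi_j\le\psi_{j-1}+\lambda e_j$ in $\mathcal D'(0,\infty)$.

Take $0\le\rho\in C_c^\infty(0,\delta)$ with integral $1$, and set
\[
I_j=\int\psi_j(j\lambda+h)\bigl(\rho(h)-\lambda\rho'(h)\bigr)\,dh.
\]
Test the differential inequality with $\rho(\cdot-j\lambda)$. Since $\rho(h-\lambda)=\rho(h)-\lambda\rho'(h)+O(\lambda^2)$, we get
\[
I_j\le I_{j-1}+C\lambda^2+\lambda\int e_j(j\lambda+h)\rho(h)\,dh .
\]
Sum over $j\le N$, and use $v_\lambda\to v$. This gives
\[
\limsup_N\int\psi_N(t+h)\rho(h)\,dh\le\sup_{0<h<\delta}\Bigl(\psi_0(h)+\int_0^t\!\!\int|\D\zeta||v(\cdot+h)-v|\Bigr).
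\]
The claim follows as $\delta\to0$, by the continuity of $u$ at $0$ and at $t$.
\end{proof}

\begin{theorem}[The mushy set]\label{T:3.3}
Let $u$ be a solution and $t>0$.
\begin{enumerate}
\item[(i)] There are countably many levels $\phi_N$ such that, up to a null set, the sets $\{v(t)=\phi_N\}$ cover $\{g^-(x,v(t))<u(t)<g^+(x,v(t))\}$.
\item[(ii)] Let $\phi\in\cR$ and $0\le s<t$. At a.e.\ point where both $u(t)$ and $u(t)-(t-s)q$ lie in $(a,b)$, we have
\[
u(s)=u(t)-(t-s)q,\qquad\int_s^t|v-\phi|\,d\tau=0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $s>0$, and use the scheme of Lemma~\ref{L:3.4} along a subsequence with $u^N\to u(t)$ a.e. If $f(x,\cdot)$ is constant near $u(x,t)$, then $v^N(x)=v(x,t)$ for large $N$. This proves (i), with $\phi_N=v^N$.

For (ii), note that $\D v^j=q$ a.e.\ on $\{v^j=\phi\}$. Hence, a.e.,
\[
a<u^j<b\quad\Longrightarrow\quad v^j=\phi\ \text{ and }\ u^{j-1}=u^j-\lambda q .
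\]
At a.e.\ point of the set in (ii), both $u^N$ and $u^N-(t-s)q$ lie in $(a,b)$ for large $N$. By backward induction, $v^j=\phi$ for $1\le j\le N$ and $u(s)=u^N-(t-s)q$. Now let $N\to\infty$, recalling that $v_\lambda\to v$ in $L^1_\loc$.

If $s=0$, apply this result with each $s'\in(0,t)$. Then let $s'\to0$, using weak star continuity.
\end{proof}

We end the section with the comparison on which Theorem~\ref{T:6.1} is based.

\begin{lemma}\label{L:3.5}
Let $u$ be a solution, $\phi\in\cR$, $a\le\kappa\le b$ and $0\le s<t$. Let $\tilde u$ be the solution with pressure $f-\phi$ and data $H=\kappa+(t-s)q_+$. Given $\sigma>0$, put
\[
Z=\int_s^t(v-\phi)_+\,d\tau,\qquad\tilde Z=\int_0^\sigma\tilde v\,d\tau,\qquad\text{where }\tilde v=f(x,\tilde u)-\phi .
\]
Then
\[
(u(t)-\tilde u(\sigma))_+\le\D(Z-\tilde Z)_++(u(s)-\kappa)_++(u(t)-b)_++(\tilde u(\sigma)-b)_+ .
\]
\end{lemma}

\begin{proof}
1. Put $e=(u(s)-\kappa)_+$ and let $\tau\in(s,t]$. Add \eqref{e3.3} on $(s,\tau)$ with $\kappa$ to \eqref{e3.3} on $(\tau,t)$ with $b$. This gives
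\[
\D Z\ge(u(\tau)-\kappa)_+-(u(\tau)-b)_+-e-(t-s)q_+\ge\min\{u(\tau),b\}-H-e .
\]
Let $m$ be the supremum of $\min\{u(\tau),b\}$ over a countable dense set of $\tau$. Since $\D Z$ is a measure,
\begin{equation}\label{e3.5}
\D Z\ge m-H-e .
\end{equation}
By continuity in time, $\min\{u(\tau),b\}\le m\le b$ a.e., for every $\tau\in(s,t]$. As $v>\phi$ implies $u>b$, it follows that $m=b$ a.e.\ on $\{Z>0\}$.

2. Since $H\ge a$, Theorem~\ref{T:3.1} gives $\tilde v\ge0$. Apply step~1 to $\tilde u$ on $(0,\sigma)$, with level $0$ and with $\min\{H,b\}$ in place of $\kappa$. We obtain
\[
\tilde u(\sigma)-H=\D\tilde Z\ge\tilde m-H,
\]
with $\tilde m=b$ on $\{\tilde Z>0\}$. Thus $\tilde u(\sigma)\ge b$ on $\{\tilde Z>0\}$.

3. Put $Y=Z-\tilde Z$ and $w=\tilde u(\sigma)$. By \eqref{e3.5}, $\D Y\ge m-w-e$. We claim that
\[
(m-w-e)\one_{\{Y>0\}}\ge(m-w)_+-e-(w-b)_+\quad\text{a.e.}
\]
On $\{Y>0\}$ we have $m=b$, and equality holds. On $\{Y<0\}$ we have $w\ge b\ge m$. On $\{Y=0\}$ we have $m-w\le e$, by Lemma~\ref{L:3.1}. This proves the claim.

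By Lemma~\ref{L:3.1} again, $\D Y_+$ dominates the left side of the claim. Finally, $(u(t)-w)_+\le(m-w)_++(u(t)-b)_+$.
\end{proof}

\section{Homogenization: Arbitrary Domains, Algebras w.m.v.\ and Initial Data}\label{S:4}

From now on, $u_\ve$ is the solution of \eqref{e3.1} with pressure $f_\ve$ and data $u_{0\ve}$. We put $v_\ve=f_\ve(x,u_\ve)$, and $\bar u$ is the solution of \eqref{e1.3}.

\begin{theorem}\label{T:4.1}
Assume {\bf(H)}, and let $t_\ve\to t>0$. Put $A=g^-(x,z,\bar v(x,t))$ and $B=g^+(x,z,\bar v(x,t))$.
\begin{enumerate}
\item[(i)] We have $u_\ve(t_\ve)\wto\bar u(t)$ and $v_\ve(t_\ve)\to\bar v(t)$ in $L^1_\loc(\Om)$. Moreover, $v_\ve\to\bar v$ in $L^1_\loc(\Om\times[0,\infty))$.
\item[(ii)] Locally in $L^1$, $u_\ve(t_\ve)-A^\ve\to0$ on $\{\bar u(t)=\la A\ra\}$, and $u_\ve(t_\ve)-B^\ve\to0$ on $\{\bar u(t)=\la B\ra\}$. These two sets cover $\Om\setminus M(t)$.
\item[(iii)] Locally in $L^1$, $u_\ve(t_\ve)-g_\ve^\pm(x,\bar v(t))\to0$ on $\{\bar L(x,\bar v(t))=0\}$.
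\end{enumerate}
In particular, \eqref{e1.4} implies \eqref{e1.5} in $L^1_\loc(\Om\times[0,\infty))$.
\end{theorem}

\begin{proof}
1. Lemma~\ref{L:2.2}, applied to $w_\ve=g_\ve^\pm(\cdot,c)$, shows that $f_\ve$ converges weakly to $\bar f$. Also $u_{0\ve}\wto\bar u_0$. So (i) follows from Theorem~\ref{T:3.2}.

2. By (i) and Lemma~\ref{L:2.2},
\begin{equation}\label{e4.1}
(A^\ve-u_\ve(t_\ve))_++(u_\ve(t_\ve)-B^\ve)_+\to0\quad\text{in }L^1_\loc(\Om).
\end{equation}
On $\{\bar u(t)=\la B\ra\}$, the difference $u_\ve(t_\ve)-B^\ve$ tends to $0$ weakly and its positive part tends to $0$ strongly. Hence it tends to $0$ strongly. The case of $A$ is symmetric, and (ii) follows.

3. By Lemma~\ref{L:2.2}, \eqref{e4.1} also holds with $g_\ve^\pm(x,\bar v(t))$ in place of $u_\ve(t_\ve)$. Where $\bar L(x,\bar v(t))=0$ we have $B^\ve-A^\ve\to0$, which gives (iii). The last assertion follows by dominated convergence in $t$.
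\end{proof}

We now state the condition needed on the mushy set. For $\phi\in\cR$ we write $a=g^-(x,z,\phi(x))$ and $b=g^+(x,z,\phi(x))$, and we put $\bar a=\la a\ra$, $\bar b=\la b\ra$.

\begin{definition}\label{D:4.1}
A level $\phi$ is \emph{good} if there are $\phi_\ve\in\cR$ such that
\begin{equation}\label{e4.2}
\|\phi_\ve-\phi\|_\infty+\|\D\phi_\ve-\D\phi\|_\infty\to0
\end{equation}
and $L_\ve(x,\phi_\ve(x))\wto\bar L(x,\phi(x))$.
\end{definition}

\begin{enumerate}
\item[{\bf(L)}] Every level is good.
\end{enumerate}

Suppose that \eqref{e4.2} holds, and put $a_\ve=g_\ve^-(\cdot,\phi_\ve)$ and $b_\ve=g_\ve^+(\cdot,\phi_\ve)$. By Lemma~\ref{L:2.2}, $(a^\ve-a_\ve)_+$ and $(b_\ve-b^\ve)_+$ tend to $0$. Hence we always have
\begin{equation}\label{e4.3}
\wl{L_\ve(x,\phi_\ve)}\le\bar L(x,\phi),
\end{equation}
and for a good level
\begin{equation}\label{e4.4}
a_\ve\sto a,\qquad b_\ve\sto b .
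\end{equation}
By \eqref{e4.3}, condition \eqref{e1.4} implies {\bf(L)}. Condition {\bf(L)} also holds trivially if $f_\ve=f(x,u)$ does not oscillate.

\section{The Cell Problem and the Initial Layer}\label{S:5}

In this section and the next, we assume {\bf(H)} and that $\mm$ is ergodic.

Let $H$ be a bounded Borel function on $\Om\times\KK$. For each $(x,z)$, let $\cU^{x,z}(y,\tau)$ be the solution in $\R^n$ of
\[
\po_\tau\cU=\D_yf(x,T(y)z,\cU),\qquad\cU(y,0)=H(x,T(y)z).
\]
By Theorem~\ref{T:3.2}, the solution at time $\tau$ depends weak star continuously on the coefficients and data, when these carry the $L^1_\loc$ topology. Hence
\[
(\Sigma_\tau H)(x,z):=\limsup_{j\to\infty}\frac1{|B_{1/j}|}\int_{B_{1/j}}\cU^{x,z}(y,\tau)\,dy
\]
is a Borel function of $(x,z,\tau)$. Uniqueness gives $\cU^{x,T(y')z}(y,\tau)=\cU^{x,z}(y+y',\tau)$. By Lebesgue's differentiation theorem,
\begin{equation}\label{e5.1}
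\cU^{x,z}(y,\tau)=(\Sigma_\tau H)(x,T(y)z)\quad\text{for a.e. }y .
\end{equation}
So $\Sigma_\tau$ is a semigroup, in which $x$ is only a parameter. It does not change if we subtract a function of $x$ from $f$.

Integrate the equation and Lemma~\ref{L:3.2} with respect to $z$. The Laplacian terms disappear by the invariance of $\mm$, and we get
\begin{equation}\label{e5.2}
\la\Sigma_\tau H\ra=\la H\ra,\qquad\la|\Sigma_\tau H-\Sigma_\tau H'|\ra\le\la|H-H'|\ra .
\end{equation}

The next lemma uses truncation and contraction, a familiar device for convergence to a profile; see \cite{Pan} for the periodic one-dimensional case.

\begin{lemma}\label{L:5.1}
For each $x$, the limit $P_xH(x,\cdot):=\lim_{\tau\to\infty}(\Sigma_\tau H)(x,\cdot)$ exists in $L^1(\KK)$. It defines a bounded measurable function $PH$ on $\Om\times\KK$. The map $P$ satisfies \eqref{e5.2}, and $f(x,z,PH)=\bar f(x,\la H\ra)$ a.e.
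\end{lemma}

\begin{proof}
Fix $x$ and put $c=\bar f(x,\la H\ra)$. The function $\cU^{x,z}(y/\ve,t/\ve^2)$ solves \eqref{e3.1} in $\R^n$ with pressure $f(x,T(y/\ve)z,\cdot)$. By the ergodic theorem \cite[Theorem~7.2]{JKO}, for a.e.\ $z$ these pressures converge weakly to $\bar f(x,\cdot)$, and the data converge weak star to the constant $\la H\ra$. The limit solution is constant.

Apply Theorem~\ref{T:3.2} at $t=1$ and integrate in $z$. By \eqref{e5.1} we obtain
\[
\la|f(x,\cdot,\Sigma_\tau H)-c|\ra\to0\qquad\text{as }\tau=\ve^{-2}\to\infty.
\]
Let $\kappa_\tau$ be the projection of $\Sigma_\tau H$ onto $[g^-(x,\cdot,c),g^+(x,\cdot,c)]$. It follows that $\la|\Sigma_\tau H-\kappa_\tau|\ra\to0$. Each $\kappa_\tau$ is a fixed point of the semigroup. So, by \eqref{e5.2},
\[
\la|\Sigma_{\tau'}H-\kappa_\tau|\ra\le\la|\Sigma_\tau H-\kappa_\tau|\ra\qquad\text{for }\tau'>\tau.
\]
Thus $\Sigma_\tau H$ is Cauchy in $L^1(\KK)$. The other assertions follow by passing to the limit.
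\end{proof}

Theorem~\ref{T:3.2} gives only weak convergence of $u_k$. The following lemma bounds the defect.

\begin{lemma}\label{L:5.2}
In Theorem~\ref{T:3.2}, let $\Om=\R^n$. Suppose that $u_{0k}\to u_0$ and $f_k(\cdot,u)\to f(\cdot,u)$ in $L^1_\loc$ for all $u$. Let $\phi_k$ be uniformly bounded levels on $\Om_k$ that converge in $L^1_\loc$ to a constant $c$, with $\|\D\phi_k\|_\infty\to0$. Suppose that $g_k^-(\cdot,\phi_k)\to a=g^-(\cdot,c)$ and $g_k^+(\cdot,\phi_k)\to b=g^+(\cdot,c)$ in $L^1_\loc$. Then, for $\tau>0$,
\[
\wl{|u_k(\tau)-u(\tau)|}\le2\dist(u(\tau),[a,b]).
\]
\end{lemma}

\begin{proof}
1. Let $\kappa_k$ be the projection of $u_{0k}$ onto $[g_k^-(\cdot,\phi_k),g_k^+(\cdot,\phi_k)]$. It converges in $L^1_\loc$ to the projection $\kappa$ of $u_0$ onto $[a,b]$. Passing to the limit in \eqref{e3.3}, with absolute values, gives
\[
\wl{|u_k(\tau)-\kappa|}-|u_0-\kappa|\le\D Z,\qquad Z=\int_0^\tau|v-c| .
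\]
On $\{a<u(\tau)<b\}$, Theorem~\ref{T:3.3}(ii) gives $Z=0$ and $u(\tau)=u_0=\kappa$. By Lemma~\ref{L:3.1}, the required inequality holds on this set.

2. On $\{u(\tau)\ge b\}$, weak convergence gives
\[
\wl{|u_k(\tau)-u(\tau)|}=2\wl{(u_k(\tau)-u(\tau))_+}\le2\wl{(u_k(\tau)-b)_+}.
\]
By Lemma~\ref{L:2.2} with $\KK$ a point, the distance from $u_k(\tau)$ to the interval $[g^-(\cdot,v(\tau)),g^+(\cdot,v(\tau))]$ tends to $0$ in $L^1_\loc$. This interval lies on one side of $b$. Hence $\wl{(u_k(\tau)-b)_+}=(u(\tau)-b)_+$. The set $\{u(\tau)\le a\}$ is treated symmetrically.
\end{proof}

\begin{proposition}[Initial layer]\label{P:5.1}
Let $\phi$ be a good level, and let $w_\ve$ be the solution with pressure $f_\ve$ and data $H_\ve\sto H$. Then, for $\tau>0$,
\[
\wl{|w_\ve(\ve^2\tau)-(PH)^\ve|}\le3\la|\Sigma_\tau H-PH|\ra\quad\text{a.e.\ on }\{\bar a\le\la H\ra\le\bar b\}.
\]
\end{proposition}

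\begin{proof}
1. Fix a ball $D\Subset\Om$ and a sequence $\ve_k\to0$. If $X$ is uniformly distributed on $D$, then by \eqref{e2.1} the law of $(X,z_{\ve_k}(X))$ converges to $|D|^{-1}dx\otimes\mm$. Skorokhod's representation theorem gives random points $X_k$, uniformly distributed on $D$, such that $(X_k,z_{\ve_k}(X_k))$ converges almost surely. Its limit $(X,\Theta)$ has law $|D|^{-1}dx\otimes\mm$.

This coupling plays the role of the unfolding operator of the periodic theory. If $W_\ve\sto W$, then
\begin{equation}\label{e5.3}
\mathbb E\int_{B_R}|W_{\ve_k}(X_k+\ve_ky)-W(X,T(y)\Theta)|\,dy\to0\qquad\text{for all }R .
\end{equation}
Indeed, this is clear for $W_\ve=\Phi(x,z_\ve(x))$ with $\Phi$ continuous. The general case follows from Definition~\ref{D:2.1} and the invariance of $\mm$.

2. Apply \eqref{e5.3} to $f_\ve(\cdot,u)$ for rational $u$, to $H_\ve$, to $(\Sigma_\tau H)^\ve$, and to $a_\ve,b_\ve$, using \eqref{e4.4}. Along a subsequence, all these convergences hold almost surely in $L^1_\loc(\R^n)$.

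The functions $w_{\ve_k}(X_k+\ve_ky,\ve_k^2\sigma)$ are solutions in $(\Om-X_k)/\ve_k$. Almost surely they satisfy the hypotheses of Lemma~\ref{L:5.2}, with $\phi_k(y)=\phi_{\ve_k}(X_k+\ve_ky)$ and $c=\phi(X)$. The limit solution is $\cU^{X,\Theta}$. Put
\[
d_\ve=|w_\ve(\ve^2\tau)-(\Sigma_\tau H)^\ve|,\qquad d=\dist(\Sigma_\tau H,[a,b]).
\]
By Lemma~\ref{L:5.2} and \eqref{e5.1}, almost surely
\[
\limsup_k\int_{B_1}d_{\ve_k}(X_k+\ve_ky)\,dy\le2\int_{B_1}d(X,T(y)\Theta)\,dy .
\]
Multiply by $\zeta(X_k)$, where $0\le\zeta\in C_c(D)$, and take expectations. Fatou's lemma gives $\limsup_k\int\zeta d_{\ve_k}\le2\int\zeta\la d\ra$. Every sequence has a subsequence with this property, so $\wl{d_\ve}\le2\la d\ra$ a.e.

3. Where $\bar a\le\la H\ra\le\bar b$, Lemma~\ref{L:5.1} gives $a\le PH\le b$. Hence $d\le|\Sigma_\tau H-PH|$ there, and the triangle inequality finishes the proof.
\end{proof}

\section{Homogenization on the Mushy Set: Ergodic Algebras}\label{S:6}

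Fix $t>0$, and let $\phi_N$ be the levels given by Theorem~\ref{T:3.3}(i) for $\bar u$. Two levels have the same Laplacian a.e.\ on the set where they coincide. So a function $q$ is well defined a.e.\ on $M(t)$ by setting $q=\D\phi_N$ on $\{\bar v(t)=\phi_N\}$.

On $M(t)$, define $U(x,\cdot,t)$ by \eqref{e1.7}. Outside $M(t)$, put $U=g^\pm(x,\cdot,\bar v)$ where $\bar u=\bar g^\pm(x,\bar v)$. By Lemma~\ref{L:5.1}, $\la U\ra=\bar u$.

\begin{theorem}\label{T:6.1}
Assume {\bf(H)} and {\bf(L)}, and let $\mm$ be ergodic. If $t_\ve\to t>0$, then
\[
u_\ve(t_\ve)\sto U(\cdot,\cdot,t).
\]
Instead of {\bf(L)}, it suffices that the levels $\phi_N$ be good.
\end{theorem}

\begin{proof}
1. \emph{Reduction.} Outside $M(t)$, Theorem~\ref{T:4.1}(ii) applies. So we fix $\phi=\phi_N$ and work on $M=\{\bar a<\bar u(t)<\bar b\}$, where $\bar v(t)=\phi$. Replacing $u$, $f(x,z,u)$, $\phi$ by $-u$, $-f(x,z,-u)$, $-\phi$ changes the sign of $q$. It is therefore enough to treat $M\cap\{q\ge0\}$. Since $u_\ve(t_\ve)-U^\ve\wto0$, we only have to show that
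\begin{equation}\label{e6.1}
\wl{(u_\ve(t_\ve)-U^\ve)_+}=0\quad\text{a.e.\ on }M\cap\{q\ge0\}.
\end{equation}

2. \emph{A one-sided estimate.} Let $0\le s_\ve\to s\in[0,t)$ and $a\le\kappa\le b$. Put $H=\kappa+(t-s)q_+$ and $\bar Z=\int_s^t(\bar v-\phi)_+$. We claim that
\begin{equation}\label{e6.2}
\wl{(u_\ve(t_\ve)-(PH)^\ve)_+}\le\wl{(u_\ve(s_\ve)-\kappa^\ve)_+}
\end{equation}
a.e.\ on $E=M\cap\{\bar Z=0\}\cap\{\la H\ra\le\bar b\}$.

By \eqref{e4.4} we can choose $\kappa^\ve$ with values in $[a_\ve,b_\ve]$. Let $\tilde u_\ve$ be the solution with pressure $f_\ve-\phi_\ve$ and data
\[
\kappa^\ve+(t_\ve-s_\ve)(\D\phi_\ve)_+\sto H.
\]
Apply Lemma~\ref{L:3.5} with $\sigma=\ve^2\tau$, and write $w_\ve=\tilde u_\ve(\ve^2\tau)$. Then $\tilde Z_\ve=O(\ve^2)$, while $Z_\ve\to\bar Z$ in $L^1_\loc$ by Theorem~\ref{T:4.1}(i). In the limit,
\[
\D\bar Z\ge\wl{(u_\ve(t_\ve)-w_\ve)_+-(u_\ve(s_\ve)-\kappa^\ve)_+-(u_\ve(t_\ve)-b_\ve)_+-(w_\ve-b_\ve)_+}.
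\]
By Lemma~\ref{L:3.1}, the right side is nonpositive a.e.\ on $E$. Its third term vanishes on $M$, by \eqref{e4.1} and \eqref{e4.4}.

The pressures $f_\ve-\phi_\ve$ satisfy {\bf(H)}, and $0$ is a good level for them, with the same $a$, $b$ and $P$. On $E$ we have $\bar a\le\la H\ra\le\bar b$, so $PH\le b$ there. Proposition~\ref{P:5.1} then bounds both $\wl{|w_\ve-(PH)^\ve|}$ and $\wl{(w_\ve-b_\ve)_+}$ on $E$ by $3\la|\Sigma_\tau H-PH|\ra$. Letting $\tau\to\infty$ through the integers, we obtain \eqref{e6.2}.

3. \emph{Points mushy since time $0$.} Consider the part of $M$ where $q\ge0$ and $\bar u(t)-tq>\bar a$. By Theorem~\ref{T:3.3}(ii), on this set
\[
\bar u_0=\bar u(t)-tq\in(\bar a,\bar b),\qquad\int_0^t|\bar v-\phi|=0.
\]
Take $s_\ve=\ve^2\tau$, and let $\kappa$ be the projection of $Pu_0$ onto $[a,b]$. On our set we have $\kappa=Pu_0$, $\la H\ra=\bar u(t)<\bar b$ and $PH=U$. By \eqref{e6.2} and Proposition~\ref{P:5.1},
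\[
\wl{(u_\ve(t_\ve)-U^\ve)_+}\le3\la|\Sigma_\tau u_0-Pu_0|\ra .
\]
Letting $\tau\to\infty$ gives \eqref{e6.1} on this set.

4. \emph{Points that became mushy later.} On the rest of $M\cap\{q\ge0\}$ we have $\bar u(t)-tq\le\bar a$, and so $q>0$. For rational $s\in(0,t)$ put
\[
\delta_s=\bar u(t)-(t-s)q-\bar a,
\]
and consider the points of this set where $\delta_s>0$. There Theorem~\ref{T:3.3}(ii) gives $\bar u(s)=\bar a+\delta_s\in(\bar a,\bar b)$ and $\int_s^t|\bar v-\phi|=0$. In particular $\bar v(s)=\phi$, and \eqref{e4.1} yields $\wl{(u_\ve(s)-a^\ve)_+}=\delta_s$.

Take $s_\ve=s$ and $\kappa=a$. Then $\la H\ra=\bar u(t)-\delta_s<\bar b$ and $U=P(H+\delta_s)$. By \eqref{e6.2} and the contraction property of $P$,
\[
\wl{(u_\ve(t_\ve)-U^\ve)_+}\le\delta_s+\la|PH-U|\ra\le2\delta_s .
\]
At each point under consideration, $s\mapsto\delta_s$ is affine, nonpositive at $s=0$ and positive at $s=t$. It therefore takes arbitrarily small positive values at rational $s\in(0,t)$. This proves \eqref{e6.1}.
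\end{proof}

If $f$ does not depend on $x$, then $\bar v(t)$ takes only countably many values on $M(t)$. In that case $q=0$, and \eqref{e1.7} reduces to $U=Pu_0$.

\begin{corollary}[Periodic media]\label{C:6.1}
Let $\KK=\T^n$, $f_\ve=f(x,x/\ve,u)$ and $u_{0\ve}\sto u_0$. Condition {\bf(L)} holds, and hence $u_\ve(t)\sto U(\cdot,\cdot,t)$ for all $t>0$, in each of the following cases:
\begin{enumerate}
\item[(i)] $f=f(y,u)$ is any admissible function;
\item[(ii)] $f=h(x,y)F(u)+S(x,y)$, where $F$ is continuous, nondecreasing and onto $\R$, the functions $h,S\in C^4(\Om\times\T^n)$ are bounded, and $\inf h>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. In case (i), take $\phi_\ve=\phi$. There are only countably many $c$ with $\bar L(c)>0$. On each set $\{\phi=c\}$ we have $L(x/\ve,c)\wto\bar L(c)$. Elsewhere $\bar L(\phi)=0$, and \eqref{e4.3} applies.

2. In case (ii), let $\alpha$ run over the countably many values for which $F^{-1}(\alpha)$ has positive length $\ell_\alpha$, and put $\psi_\alpha=\alpha h+S$. For $\phi\in\cR$ we have
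\[
L(x,y,\phi(x))=\sum_\alpha\ell_\alpha\one_{A_\alpha}(x,y),\qquad A_\alpha=\{(x,y):\psi_\alpha(x,y)=\phi(x)\},
\]
and the sets $A_\alpha$ are disjoint.

For each $\alpha$, choose countably many slices $\{x:(x,y_j)\in A_\alpha\}$ whose union contains every other slice up to a null set. By Fubini's theorem, a.e.\ $(x,y)\in A_\alpha$ satisfies $(x,y_j)\in A_\alpha$ for some $j$. At such a point the $C^4$ function $\psi_\alpha(x,y)-\psi_\alpha(x,y_j)$ vanishes. Its derivatives of order at most $4$ vanish a.e.\ on its zero set.

By inner regularity, we can therefore find finitely many disjoint compact sets $C_i\subset A_{\alpha_i}$ and points $y_i\in\T^n$ with the following properties:
\begin{itemize}
\item $\phi(x)=\psi_{\alpha_i}(x,y_i)$ on the projection $\pi C_i$ of $C_i$ to $\Om$;
\item $d_i=\psi_{\alpha_i}(x,y)-\psi_{\alpha_i}(x,y_i)$ vanishes on $C_i$, together with its derivatives of order at most $4$;
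\item $\sum_i\ell_{\alpha_i}\one_{C_i}$ is as close as we wish to $L(x,y,\phi(x))$ in $L^1_\loc$.
\end{itemize}

3. Let $\chi_i$ be a smooth cut-off function, equal to $1$ within distance $\sqrt n\,\ve$ of $C_i$ and to $0$ beyond distance $3\sqrt n\,\ve$, with $|\nabla^j\chi_i|\le C\ve^{-j}$. On its support, Taylor's formula gives $|\nabla^jd_i|=o(\ve^{4-j})$. Hence $\|\chi_id_i\|_{C^2}=o(\ve^2)$, and
\[
\phi_\ve(x)=\phi(x)+\sum_i(\chi_id_i)(x,x/\ve)
\]
satisfies \eqref{e4.2}.

Let $G_i=\{x:\dist((x,x/\ve),C_i)\le\sqrt n\,\ve\}$. For small $\ve$ these sets are disjoint. On $G_i\cap\pi C_i$ we have $\phi_\ve(x)=\psi_{\alpha_i}(x,x/\ve)$, that is, $L_\ve(x,\phi_\ve)=\ell_{\alpha_i}$. Since $\pi C_i$ is compact, $|G_i\setminus\pi C_i|\to0$.

The map $(x,y)\mapsto\ve\lfloor x/\ve\rfloor+\ve y$ carries Lebesgue measure on $\R^n\times[0,1)^n$ to Lebesgue measure on $\R^n$. It moves $x$ by at most $\sqrt n\,\ve$, and it sends $C_i$ into $G_i$. Hence $\wl{\one_{G_i}}\ge\la\one_{C_i}\ra$. Together with \eqref{e4.3}, this gives
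\[
\sum_i\ell_{\alpha_i}\la\one_{C_i}\ra\le\wl{L_\ve(x,\phi_\ve)}\le\bar L(x,\phi).
\]
The weak star topology is metrizable on bounded sets. A diagonal argument, with the left side tending to $\bar L(x,\phi)$, shows that $\phi$ is good.
\end{proof}

\begin{corollary}[Random translates]\label{C:6.2}
Let $\mm$ be ergodic, let $f$ be any admissible function on $\Om\times\KK$, and let $u_0$ be bounded and Borel. Let $u_\ve^z$ be the solution with pressure $f(x,T(x/\ve)z,u)$ and data $u_0(x,T(x/\ve)z)$. Then, for all $t>0$ and $D\Subset\Om$,
\[
\lim_{\ve\to0}\int_\KK\int_D\bigl|u_\ve^z(x,t)-U(x,T(x/\ve)z,t)\bigr|\,dx\,d\mm(z)=0 .
\]
\end{corollary}

\begin{proof}
By the ergodic theorem, \eqref{e2.1} holds with $z_0=z$ for a.e.\ $z$. For bounded Borel $G$,
\[
\int_DG(x,T(x/\ve)z)\,dx\to\int_D\la G\ra\,dx\quad\text{in }L^1(\KK).
\]
This is clear for continuous $G$, and it extends by density because $\mm$ is invariant.

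Given countably many bounded Borel functions $W$, apply this to $G=|W-\Phi_j|$, where the $\Phi_j$ are continuous approximations of $W$. Every sequence $\ve\to0$ then has a subsequence along which, for a.e.\ $z$, each $W(x,T(x/\ve)z)$ is a realization of $W$ with base point $z$.

We do this for $f(\cdot,\cdot,u)$ with $u$ rational, for $u_0$, for $U(\cdot,\cdot,t)$, and for $L(x,z,\phi_N(x))$. Then {\bf(H)} holds and each $\phi_N$ is good. Theorem~\ref{T:6.1} and dominated convergence finish the proof.
\end{proof}

\section{Counterexamples}\label{S:7}

In this section $\Om=\R$ and $F$ is given by \eqref{e1.8}. We first show that {\bf(L)} cannot be omitted from Theorem~\ref{T:6.1}, and that the class $C^4$ in Corollary~\ref{C:6.1} is optimal.

\begin{proposition}\label{P:7.1}
There is a function $S(x,y)$, $1$-periodic in both variables and of class $C^r$ for every $r<4$, with the following property. For $f=F(u)+S(x,y)$ and $u_0=0$, the integral $\int_0^1|u_\ve(x,t)|\,dx$ has no limit as $\ve\to0$, for any $t\in[\frac14,\frac12]$. Consequently, $u_\ve(t)$ has no strong two-scale limit with respect to any algebra w.m.v.
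\end{proposition}

\begin{proof}
1. Put $\theta=1/40$, $m_k=2^{k^2}$ and $N_k=2^km_k$. Let $\beta_k$ be smooth and $1$-periodic, with $0\le\beta_k\le1$ and $\beta_k(0)=1$. We require that $|\{\beta_k\ne0\}\cap(0,1)|\le\theta2^{-k}$ and $|\beta_k^{(j)}|\le C2^{jk}$ for $j\le4$. Define
\[
S(x,y)=\sum_{k\ge1}\frac{\sin(2\pi N_ky)}{(2\pi m_kN_k)^2}\,\beta_k(y-m_kx).
\]
The $k$-th term has $C^r$ norm $O(4^kN_k^{r-4})$ for $r\le4$. So $S\in C^r$ for all $r<4$. Also $|S|\le1$.

Let $\ve=1/m$ with $m$ a positive integer. Then $S_\ve(x)=S(x,mx)$ is $1$-periodic, and so is $u_\ve$, by uniqueness. The terms with $m_k\ne m$ all vanish outside a subset of $(0,1)$ of measure at most $\theta$.

2. Let $m$ be odd. Choose a periodic $\kappa$ with $F(\kappa)+S_\ve=0$ and $\kappa=0$ where $S_\ve=0$. Then $|\kappa|\le2$ and $\int_0^1|\kappa|\le2\theta$. Use \eqref{e3.3} with absolute values and $\phi=0$, and test with a function whose integer translates sum to $1$. This gives $\int_0^1|u_\ve(t)-\kappa|\le\int_0^1|\kappa|$. Hence
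\[
\int_0^1|u_\ve(t)|\le4\theta=0.1 .
\]

3. Let $m=m_k$. Outside a subset of $(0,1)$ of measure at most $\theta$, $S_\ve$ coincides with the level
\[
\phi=(2\pi m_kN_k)^{-2}\sin(2\pi m_kN_kx),\qquad q=-\sin(2\pi m_kN_kx).
\]
There $(a,b)=(-1,1)$. Let $t\le\frac12$. At a.e.\ such point, either $|u_\ve(t)|\ge\frac12$, or Theorem~\ref{T:3.3}(ii) with $s=0$ gives $u_\ve(t)=tq$. In both cases $|u_\ve(t)|\ge t|q|$. For $t\ge\frac14$ we conclude that
\[
\int_0^1|u_\ve(t)|\ge t\Bigl(\frac2\pi-\theta\Bigr)>0.15 .
\]
If $u_\ve(t)$ had a strong two-scale limit $W$, these integrals would converge to $\int_0^1\la|W|\ra\,dx$.
\end{proof}

Finally, ergodicity is not needed in Theorem~\ref{T:4.1}, but it is needed in Theorem~\ref{T:6.1}.

\begin{proposition}\label{P:7.2}
Let $f=F(u)$, so that {\bf(L)} holds. There are an algebra w.m.v.\ $\cA$ and $u_0\in\cA$ such that, for every $t>0$, $u_\ve(t)$ has no strong two-scale limit with respect to $\cA$.
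\end{proposition}

\begin{proof}
1. Let $\gamma\ge0$ be continuous and $1$-periodic, with $|\{\gamma>0\}\cap(0,1)|=\frac15$ and $\int_0^1\gamma=\frac25$. Put $u_0(y)=\gamma(\sqrt{|y|})$ and
\[
\cA=\{\Psi(u_0)+\eta:\ \Psi\in C(\R),\ \eta\in C_0(\R)\}.
\]
Each translate of $u_0$ differs from $u_0$ by an element of $C_0(\R)$. Moreover, $\Psi(u_0(x/\ve))\wto\int_0^1\Psi(\gamma)$ for bounded Borel $\Psi$. So $\cA$ is an algebra w.m.v., and the homogenized solution is $\bar u=\frac25$, $\bar v=0$.

Let $E_\ve=\{x:u_0(x/\ve)=0\}$, so that $\one_{E_\ve}\wto\frac45$. By \eqref{e4.1}, $(|u_\ve(t)|-1)_+\to0$ in $L^1_\loc$. By Theorem~\ref{T:3.3}(ii) with $\phi=0$ and $s=0$, a.e.\ on $E_\ve$ we have $u_\ve(t)=0$ or $|u_\ve(t)|\ge1$.

2. Suppose that $u_\ve(t)$ converges strongly two-scale. On $E_\ve$, each function $\Phi(x,z_\ve(x))$ in Definition~\ref{D:2.1} agrees with a function of $x$ alone, up to $o(1)$ in $L^1_\loc$. Hence $\one_{E_\ve}(u_\ve(t)-\kappa)\to0$ in $L^1_\loc$ for some $\kappa\in L^\infty(\R)$.

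By step~1, $\kappa$ takes values in $\{0,\pm1\}$, and the complement of $E_\ve$ contributes at most $\frac15$ in absolute value to the weak limit of $u_\ve(t)$. Therefore $|\frac25-\frac45\kappa|\le\frac15$. This is false for each of the three values of $\kappa$.
\end{proof}

\end{document}
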